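\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Spc}{\mathrm{Spin}^c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Invariance and uniqueness of root lattice series]
{A short proof of invariance and uniqueness\\ for the root lattice series
of plumbed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K31 (primary), 57K16, 17B22 (secondary)}
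\keywords{Plumbed $3$-manifolds, Neumann moves, BPS $q$-series, Weyl denominator}

\begin{abstract}
Moore and Tarasca split the series $\Zh(q)$ of a plumbed $3$-manifold and a
root lattice into summands indexed by Weyl chambers, and state that averages of
these summands are the only series of their type invariant under the Neumann
moves. We give a short proof. One Schur complement handles all five moves, and
uniqueness is read off from star-shaped trees. The printed statement needs
three corrections, each forced by a counterexample. In particular, Weyl
invariance singles out $\Zh(q)$ for star-shaped trees but not in general.
\end{abstract}

\maketitle

\section*{Introduction}

The series $\Zh_a(q)$ of Gukov--Pei--Putrov--Vafa \cite{GPPV} and
Gukov--Manolescu \cite{GM} is attached to a plumbed $3$-manifold with a
$\Spc$-structure $a$, and Park \cite{Park} defined it for every root lattice
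$Q$. Its formula places a power of the Weyl denominator at each vertex of a
plumbing tree, expands the negative powers in a Weyl chamber, and averages over
the chambers. Moore and Tarasca \cite{MT1} ask how much freedom this recipe
leaves. They allow any collection $\cP$ of formal series in place of the
expansions, and average over any set $S$ of labelings of the vertices by the
Weyl group $W$. Their main theorem determines which of the resulting series
$\Y_{\cP,S,a}(q)$ are invariants.

We give a short proof of that theorem, in corrected form. The chamber
expansions make up the Kostant collection, and we write $\Y_{\xi,a}$ for its
series at a Weyl assignment $\xi$. The set $\Xi$ of Weyl assignments is a
torsor under $W^\kappa$, where $\kappa$ counts the vertices of degree at least
$3$ up to forcing bridges. All terms are defined in
\S\S\ref{sec:back}--\ref{sec:series}.

\begin{thm}\label{thm:main}
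Let $\Gamma$ be a reduced and refinable plumbing tree and $Q$ a root lattice.
\begin{enumerate}[(i)]
\item For every nonempty $S\subseteq\Xi$ and every generalized
$\Spc$-structure $a$, the series
\[
\Y_{S,a}:=\frac1{|S|}\sum_{\xi\in S}\Y_{\xi,a}
\]
exists and is invariant under the five Neumann moves between reduced trees.
Moreover $\Y_{\Xi,a}=\Zh_a$.
\item Conversely, let $\cP$ be an invariant collection and $S$ a nonempty set
of labelings such that $\Y_{\cP,S,a}$ exists for all $a$. Then $\Y_{\cP,S,a}$
is the average of the $\Y_{\xi,a}$ over a list of $|S|$ Weyl assignments. In
particular, only finitely many series arise.
\item One has $\Y_{wS,wa}=\Y_{S,a}$ for $w\in W$, so $\Zh_a$ is invariant under
$W$. If $\kappa\le1$ and $\Y_{S,wa}=\Y_{S,a}$ for all $w\in W$, then
$\Y_{S,a}=\Zh_a$. For any $\kappa$, the same conclusion holds if
$\Y_{gS,a}=\Y_{S,a}$ for all $g\in W^\kappa$.
\end{enumerate}
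\end{thm}

This differs from \cite[Thm~1]{MT1} in three places. In each of them the
printed statement is false, as we show in \S\ref{sec:ex}.
\begin{itemize}
\item There, invariance under $W$ is said to force $\Y_{S,a}=\Zh_a$ for every
$\kappa$. This fails for $\kappa=2$.
\item An invariant collection must here also respect the moves between negative
definite trees, reduced or not. The proof in \cite{MT1} uses such a move as
well. Without it, the zero series contradicts uniqueness.
\item The list in (ii) may contain repetitions.
\end{itemize}
Two conventions also need care. The element $-1$ used in \cite{MT1} need not lie
in $W$, so we use the longest element instead (\S\ref{sec:roots}). And we
exclude coefficient rings that split as products (\S\ref{sec:kostant}).

The question goes back to Akhmechet--Johnson--Krushkal \cite{AJK}, who found
infinitely many invariant series for negative definite trees and $Q=A_1$.
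Reduced trees and the coordination of chambers along bridges are due to Ri
\cite{Ri}, and a two-variable extension of the series $\Y_{\xi,a}$ appears in
\cite{MT2}. The invariance proofs in \cite{GM,Park,Ri,MT1} match lattice
vectors separately for each move. We obtain their correspondences all at once
from the standard splitting of a unimodular block, after which invariance is a
substitution of variables.

For uniqueness, \cite{MT1} extracts four axioms from the moves and then
classifies their solutions. We need only two blow-downs on stars, which give
the recursion of \cite{AJK}, and the mere existence of the series across one
forcing bridge. The outcome is:

\begin{thm}\label{thm:coll}
A collection $\cP$ is invariant if and only if $P_{x,n}=K_{f(x),n}$ for all
$x,n$, for some map $f\colon W\to W$ with $f(-x)=-f(x)$.
\end{thm}

\subsection*{Structure of the paper}
The linear algebra of the moves is in \S\ref{sec:back}, and the inverses of the
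Weyl denominator are studied in \S\ref{sec:kostant}. We define the series in
\S\ref{sec:series}, prove invariance in \S\ref{sec:inv} and uniqueness in
\S\ref{sec:uniq}, and give the counterexamples in \S\ref{sec:ex}. No result of
\cite{MT1} is used.

\section{Notation and background}\label{sec:back}

\subsection{Root lattices}\label{sec:roots}
Let $Q$ be spanned by a finite root system, with Euclidean pairing $(\,,)$,
positive roots $\Delta^+$, Weyl vector $\rho$ and Weyl group $W$. Put
$N=|\Delta^+|$. The roots in a generic half-space form the set $x\Delta^+$ for
a unique $x\in W$ \cite[\S10]{Hum}. Let $C_x$ be the closed cone spanned by
$x\Delta^+$; it contains no line. With $w_0$ the longest element, we write
\[
-x:=xw_0,\qquad\text{so that}\qquad C_{-x}=-C_x .
\]
When $-1\in W$, this is the element $\iota x$ of \cite{MT1}. The Weyl
denominator is
\[
D(z):=\sum_{w\in W}\sgn(w)\,z^{2w\rho}=\prod_{\alpha\in\Delta^+}(z^\alpha-z^{-\alpha}).
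\]

\subsection{Plumbings}
A \emph{plumbing tree} $\Gamma$ is a finite tree with integer weights on its
vertex set $V$. Its framing matrix $B$ has the weights on the diagonal, $1$ for
each edge, and $0$ elsewhere. We assume $\det B\ne0$, and write $\sigma$ for the
signature of $B$ and $\pi$ for its number of positive eigenvalues. A
\emph{node} is a vertex of degree at least $3$. For $\ell\in Q^V$ put
\[
\langle\ell,\ell\rangle:=\sum_{u,v}(B^{-1})_{uv}\,(\ell_u,\ell_v).
\]
Let $\delta_v=(2-\deg v)2\rho$. A \emph{generalized $\Spc$-structure} $a$ is a
coset of $2BQ^V$ in $\delta+2Q^V$, and $W$ acts on these cosets entrywise.

The tree is \emph{weakly definite} if $B^{-1}$ is positive or negative definite
on the span of the nodes. It is \emph{refinable} if the moves below relate it
to a weakly definite tree.

\subsection{Neumann moves}
Each of the five moves \cite{Neu} passes between a tree $\Gamma_\circ$ and the
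tree $\Gamma$ obtained by deleting a vertex $v_0$. Here $\epsilon=\pm1$.
\begin{itemize}
\item[(A$\epsilon$)] $v_0$ has weight $\epsilon$ and two neighbors $v_1,v_2$.
Join them, and subtract $\epsilon$ from both weights.
\item[(B$\epsilon$)] $v_0$ has weight $\epsilon$ and one neighbor $v_1$.
Subtract $\epsilon$ from the weight of $v_1$.
\item[(C)] $v_0$ has weight $0$ and two neighbors $v_1,v_2$. Merge $v_2$ into
$v_1$, adding the weights.
\end{itemize}
A subscript $\circ$ marks the data of $\Gamma_\circ$. We give each vertex $v$ of
$\Gamma_\circ$ an image $v'\in V$ and a sign $s_v$, omitting $v_0$ in (A) and
(C). Put $v'=v$, except that $v_0'=v_1$ in (B) and $v_2'=v_1$ in (C). Then
\begin{equation}\label{eq:deg}
2-\deg u=\sum_{v'=u}(2-\deg v)\qquad\text{for }u\in V.
\end{equation}
Put $s_v=-1$ for $v=v_0$ in (B$+$), and for all $v$ on the $v_2$ side of the
edge $v_0v_2$ in (A$+$) and (C). All other signs are $+1$.

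\begin{lemma}\label{lem:schur}
For each move there is a linear surjection $\varphi\colon\Z^{V_\circ}\to\Z^V$,
with $\varphi(e_v)=s_ve_{v'}$ whenever $v'$ is defined, such that:
\begin{enumerate}[(a)]
\item $\varphi^{-1}(B\Z^V)=B_\circ\Z^{V_\circ}$, and $\varphi$ induces a
$W$-equivariant bijection $a_\circ\mapsto a$ of generalized $\Spc$-structures.
\item $\langle\ell,\ell\rangle=\langle\varphi\ell,\varphi\ell\rangle$ if
$\ell_{v_0}=0$. In \textup{(A$\epsilon$)} and \textup{(B$\epsilon$)}, one has
$\langle\ell,\ell\rangle=\langle\varphi\ell,\varphi\ell\rangle+\epsilon|\ell_{v_0}|^2$
for all $\ell$.
\item $\pi_\circ-\pi$ is $1$ in \textup{(A$+$), (B$+$), (C)}, and $0$
otherwise. The number $3\sigma_\circ-\tr B_\circ$ exceeds $3\sigma-\tr B$ by
$\epsilon$ in \textup{(B$\epsilon$)}, and equals it otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=\{v_0\}$ in (A) and (B), and $U=\{v_0,v_2\}$ in (C), so that
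$V_\circ=V\sqcup U$. Write
$B_\circ=\left(\begin{smallmatrix}A&H\\H^t&E\end{smallmatrix}\right)$
accordingly. Then $E=E^{-1}=(\epsilon)$, or else
\[
E=\begin{pmatrix}0&1\\1&m_2\end{pmatrix},\qquad
E^{-1}=\begin{pmatrix}-m_2&1\\1&0\end{pmatrix},
\]
with $m_2$ the weight of $v_2$. The Schur complement $A-HE^{-1}H^t$ equals $B$,
except for an entry $-1$ at the new edge in (A$+$) and at the edges inherited
from $v_2$ in (C). Conjugation by $J=\mathrm{diag}(s_v)_{v\in V}$ removes these
signs. Hence
\[
TB_\circ T^t=B\oplus E\qquad\text{for}\qquad
T=\begin{pmatrix}J&-JHE^{-1}\\0&I\end{pmatrix}\in GL(\Z^{V_\circ}).
\]
Let $\varphi$ be the first block row of $T$, so that
$T\ell=(\varphi\ell,\ell|_U)$. It has the stated values on basis vectors. Now
$TB_\circ\Z^{V_\circ}=B\Z^V\oplus\Z^U$, and $\varphi\delta_\circ\equiv\delta$
modulo $2Q^V$ by \eqref{eq:deg}, which gives (a). The identity
$B_\circ^{-1}=T^t(B^{-1}\oplus E^{-1})T$ gives (b). For (c), note that $\pi$
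and $\sigma$ are additive, and that $\tr B_\circ-\tr B$ is $3\epsilon$,
$2\epsilon$, $0$ in (A$\epsilon$), (B$\epsilon$), (C).
\end{proof}

The maps $R$ of \cite[\S1.6]{MT1} are right inverses of $\varphi$, so the
bijection in (a) is the one used there. The degrees on one side of an edge of a
tree have odd sum. Thus (c) gives
\begin{equation}\label{eq:parity}
\sum_{s_v=-1}\deg v\equiv\pi_\circ-\pi\pmod 2 .
\end{equation}

\subsection{Reduced plumbing trees}
A \emph{branch} is a path from a node to a leaf through vertices of degree $2$.
It is \emph{contractible} if moves along the path shrink it to the node. Such
moves preserve the continued fraction of the weights, which is therefore the
final weight of the node. In particular, a single leaf of weight at most $-2$
is not contractible. A tree is \emph{reduced} if every node has at least three
edges that do not begin contractible branches.

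The first assertion below is due to Ri \cite[Prop.~3.4]{Ri}. We prove it by
Newman's diamond argument \cite{New}.

\begin{proposition}\label{prop:ri}
Reduced trees that are related by Neumann moves are related by moves through
reduced trees. Every refinable tree is related to a reduced weakly definite
tree.
\end{proposition}

\begin{proof}
To \emph{prune} is to contract a contractible branch $\lambda$, with result
$\Gamma/\lambda$. Call a move \emph{neutral} unless it is a pruning or the
inverse of one, and let $\approx$ be generated by the neutral moves. A neutral
move matches the branches of the two trees and preserves their contractibility.
Either it takes place along $\lambda$ and does not affect $\Gamma/\lambda$, or
it is still a neutral move after $\lambda$ is pruned. So pruning respects
$\approx$.

Let $\lambda\neq\mu$ be contractible. If they start at the same node of degree
$3$, then $\Gamma/\lambda\approx\Gamma/\mu$, since neutral moves lead from
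either tree to the one with both contracted. Otherwise each remains a
contractible branch after the other is pruned, and the two prunings commute. By
induction on the number of leaves, the result of pruning as long as possible is
determined up to $\approx$ by the $\approx$-class of $\Gamma$. It is therefore
unchanged, up to $\approx$, by every move.

Pruning a reduced tree passes through reduced trees only. Fully pruned trees
are reduced, and neutral moves keep them fully pruned. This proves the first
assertion. For the second, prune a weakly definite tree fully. No node is
created, and by Lemma~\ref{lem:schur}(b) the form $B^{-1}$ on the remaining
nodes is unchanged, up to signs of basis vectors.
\end{proof}

\section{The Kostant collection}\label{sec:kostant}

Coefficients lie in a commutative $\mathbb{Q}$-algebra $R\neq0$ whose only
idempotents are $0$ and $1$, such as $\mathbb{Q}$ or $\mathbb{C}$. (Over a
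product of rings one could use a different chamber in each factor.) Write
$[F]_\alpha$ for the coefficients of a formal series
$F=\sum_{\alpha\in Q}[F]_\alpha z^\alpha$.

The series supported in finitely many translates of $-C_x$ form a ring $R_x$.
In it $D$ has the inverse
\[
K_x=\sgn(x)\prod_{\alpha\in x\Delta^+}\ \sum_{i\ge0}z^{-(2i+1)\alpha},
\]
whose support determines $x$. The \emph{Kostant collection} $\cK$ consists of
the powers $K_{x,n}:=D^{2-n}\in R_x$ for $x\in W$ and $n\geq0$. The substitution
$z^\alpha\mapsto z^{-\alpha}$ takes $R_x$ to $R_{-x}$ and $D$ to $(-1)^ND$.
Likewise $w\in W$ takes $R_x$ to $R_{wx}$ and $D$ to $\sgn(w)D$. Hence
\begin{equation}\label{eq:sym}
K_{-x,n}(z^{-1})=(-1)^{Nn}K_{x,n}(z),\qquad w(K_{x,n})=\sgn(w)^nK_{wx,n}.
\end{equation}

We say that a product $FG$ is \emph{defined} if, for each $\gamma$, only finitely
many terms $[F]_\alpha[G]_{\gamma-\alpha}$ are nonzero. It then stays defined
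when $F$ or $G$ is multiplied by a Laurent polynomial $A$, and $(AF)G=F(AG)$.
In particular,
\begin{equation}\label{eq:assoc}
\text{if $AF=1$ and $FG$ is defined, then }G=F\cdot(AG).
\end{equation}

\begin{lemma}\label{lem:inverse}
If $DF=1$ and $F^2$ is defined, then $F=K_x$ for some $x\in W$.
\end{lemma}

\begin{proof}
List the positive roots as $\alpha_1,\dots,\alpha_N$, and put
$D_j=z^{\alpha_j}-z^{-\alpha_j}$ and $G_j=(D/D_j)F$. Since $D_jG_j=1$, the
coefficients of $G_j$ are constant on each coset of $2\Z\alpha_j$, with one
exception: they equal some $t$ on the positive odd multiples of $\alpha_j$, and
$t+1$ on the negative ones. As $G_j^2$ is defined, coefficients at opposite
ends of two cosets have product zero. So $t(t+1)=0$, and the constant $c$ on
any other coset satisfies $ct=c(t+1)=0$. Thus $c=0$ and $t\in\{0,-1\}$, that is,
\[
G_j=\pm\sum_{i\ge0}z^{-(2i+1)\beta_j}\qquad\text{with }\beta_j=\pm\alpha_j .
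\]

Put $F_j=D_{j+1}\cdots D_NF$, so that $F_0=1$ and $F_N=F$. The product $G_jF_j$
is defined, and \eqref{eq:assoc} gives $F_j=G_jF_{j-1}$, again a defined
product. The coefficients of each $G_j$ have one sign, so nothing cancels. By
induction, $F=G_1\cdots G_N$ and each exponent arises from finitely many tuples
$(i_1,\dots,i_N)$. Hence the $\beta_j$ satisfy no nontrivial relation with
nonnegative integer coefficients. By Gordan's theorem, lattice vectors with
this property lie in an open half-space. So $\{\beta_j\}=x\Delta^+$ for some
$x$, and $F$ is the inverse of $D$ in $R_x$.
\end{proof}

\section{The $q$-series}\label{sec:series}

\subsection{Weyl assignments}
A \emph{bridge} is a path between two nodes $u,v$ through vertices of degree
$2$. It is \emph{forcing} if moves (A) and (C) along it shrink it to one vertex.
The last move is then (C) with $\{v_1,v_2\}=\{u,v\}$. The \emph{sign} of a
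forcing bridge is $s=(-1)^{\Delta\pi}$, where $\Delta\pi$ is the drop in $\pi$
under the contraction. It depends only on the block of $B$ on the interior of
the bridge. Indeed, by the splitting in Lemma~\ref{lem:schur}, each earlier move
changes the number of positive eigenvalues of this block as it changes $\pi$,
and before the last move the block is $(0)$.

Follow $\varphi$ through the contraction, on vectors $\ell$ vanishing on the
interior. Each earlier move identifies these vectors, and reverses the relative
sign of $\ell_u$ and $\ell_v$ exactly when it changes $\pi$. The last move
retains only their difference. By Lemma~\ref{lem:schur}(a),(b), for such $\ell$
and all $\beta\in Q$,
\begin{equation}\label{eq:slide}
\ell\ \text{ and }\ \ell+(e_u-se_v)\otimes2\beta\ \text{ have the same norm and
the same class mod }2BQ^V .
\end{equation}
Taking $\ell=0$ shows that a weakly definite tree has no forcing bridge.

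A \emph{Weyl assignment} is a map $\xi$ from the nodes to $W$ with
$\xi_u=s\,\xi_v$ for every forcing bridge. Let $\Xi$ be the set of these. The
forcing bridges join the nodes into $\kappa$ classes. Since $\Gamma$ is a tree,
$W^\kappa$ acts simply transitively on $\Xi$, with one factor multiplying on
the left at each class.

\subsection{The series}
A \emph{collection} $\cP$ is a family of formal series $P_{x,n}$, for $x\in W$
and $n\ge0$, with $P_{x,1}=D$. We take $P_{x,n}$ to be supported in
$2n\rho+2Q$, since no other coefficient enters the formula below. For a
\emph{labeling} $\xi\in W^V$, put
\begin{gather*}
\prod_{v\in V}P_{\xi_v,\deg v}(z_v)=:\sum_{\ell}c(\ell)\,z^\ell,\\
\Y_{\cP,\xi,a}(q):=(-1)^{N\pi}\,q^{\frac12(3\sigma-\tr B)|\rho|^2}
\sum_{\ell\in a}c(\ell)\,q^{-\frac18\langle\ell,\ell\rangle}.
\end{gather*}
The series \emph{exists} if each power of $q$ receives finitely many nonzero
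terms. This is automatic when $B$ is negative definite. For a set $S$ of
labelings whose series exist, $\Y_{\cP,S,a}$ is their average.

For $\cP=\cK$ only the labels at the nodes matter, and we write $\Y_{\xi,a}$.
On a weakly definite tree every choice of these labels lies in $\Xi$. So
$\Y_{\Xi,a}$ averages over all chambers at every node, which is the definition
of $\Zh_a$ \cite[Def.~2.2]{Park}. For other refinable trees, $\Zh_a$ denotes
the value on a related weakly definite tree.

Given a move, a labeling $\xi_\circ$ of $\Gamma_\circ$ \emph{lifts} $\xi$ if
$\xi_\circ(v)=s_v\,\xi(v')$ for all $v\ne v_0$.

\begin{definition}
A collection $\cP$ is \emph{invariant} if the following hold for all $a$ and all
labelings $\xi$ that restrict to Weyl assignments.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $\Y_{\cP,\xi,a}$ exists when $\Gamma$ is reduced and refinable.
\item\label{I2} $\Y_{\cP,\xi_\circ,a_\circ}=\Y_{\cP,\xi,a}$ for every lift
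$\xi_\circ$, when $\Gamma_\circ$ and $\Gamma$ are both reduced and refinable, or
both negative definite.
\end{enumerate}
\end{definition}

As in the proof of \cite[Thm~5.1]{MT1}, invariance is tested on all trees and on
individual labelings. That proof compares the contributions of single lattice
points, whereas we assume only the equality of the $q$-series.

\section{Invariance}\label{sec:inv}

\begin{proposition}\label{prop:move}
For any move and any lift $\xi_\circ$ of any labeling $\xi$, one has
$\Y_{\xi_\circ,a_\circ}=\Y_{\xi,a}$ whenever both series exist.
\end{proposition}

\begin{proof}
If $c_\circ(\ell)\ne0$, then $\ell_{v_0}=0$ in (A) and (C), and
$|\ell_{v_0}|^2=4|\rho|^2$ in (B). By Lemma~\ref{lem:schur}, the total exponent
of $q$ at $\ell$ is then the same as at $\varphi\ell$, and $\ell\in a_\circ$ if
and only if $\varphi\ell\in a$. It remains to sum $c_\circ$ over the fibers of
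$\varphi$, that is, to substitute $z_v\mapsto z_{v'}^{s_v}$. By \eqref{eq:sym},
the factor of $v$ becomes $s_v^{N\deg v}D(z_{v'})^{2-\deg v}$, computed in the
ring $R_{\xi(v')}$. By \eqref{eq:deg} and \eqref{eq:parity}, these factors
multiply to $(-1)^{N(\pi_\circ-\pi)}\sum c(\ell)z^\ell$. The sign cancels the
change in $(-1)^{N\pi}$.
\end{proof}

\begin{proposition}\label{prop:xi}
For a move between reduced trees, $v\mapsto v'$ maps the nodes onto the nodes,
and lifting gives a bijection $\Xi\to\Xi_\circ$.
\end{proposition}

\begin{proof}
By \eqref{eq:deg}, every node of $\Gamma$ is the image of a node. A node with
image of degree at most $2$ would have degree $3$ and a contractible branch,
which is excluded. Two nodes have the same image only if they are $v_1,v_2$ in
(C). In that case $v_1v_0v_2$ is a forcing bridge of sign $-1$, and its
condition says exactly that the labels of the nodes are lifted from $\Gamma$.

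The other bridges of $\Gamma_\circ$ correspond to the bridges of $\Gamma$, and
forcing ones to forcing ones. Consider one, with ends $u,v$. If the move takes
place along it, then both $s_us_v$ and the change in its sign equal
$(-1)^{\pi_\circ-\pi}$. If not, then $s_u=s_v$ and its sign is unchanged. In
both cases the two conditions correspond under lifting.
\end{proof}

\begin{proposition}\label{prop:exist}
If $\Gamma$ is reduced and refinable and $\xi\in\Xi$, then $\Y_{\xi,a}$ exists,
and its exponents are bounded on one side.
\end{proposition}

\begin{proof}
Let $C_\xi$ be the cone of real vectors with entry in $C_{\xi_v}$ at each node
$v$ and $0$ elsewhere. We claim that $\langle y,y\rangle$ is nonzero and of
constant sign on $C_\xi\setminus0$. This is clear on a weakly definite tree.
For a move between reduced trees, $\varphi$ maps $C_{\xi_\circ}$ onto $C_\xi$
and preserves the norm. It sends only $0$ to $0$, since no $C_x$ contains a
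line. So the claim follows from Propositions~\ref{prop:ri} and~\ref{prop:xi}.

By compactness, $|\langle y,y\rangle|\ge\eta|y|^2$ on $C_\xi$ for some
$\eta>0$. The support of $c$ lies within bounded distance of $-C_\xi$. Hence
$\langle\ell,\ell\rangle$ tends to $+\infty$, or to $-\infty$, along it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (iii)]
Existence and invariance are Propositions~\ref{prop:move}--\ref{prop:exist}. By
Proposition~\ref{prop:ri}, invariance extends to any two related reduced trees,
with $S$ and $a$ carried along the moves. Passing to a reduced weakly definite
tree gives $\Y_{\Xi,a}=\Zh_a$.

The degrees of $\Gamma$ have even sum, and $W$ preserves the norm. So
\eqref{eq:sym} gives $\Y_{w\xi,wa}=\Y_{\xi,a}$. If $\Y_{gS,a}=\Y_{S,a}$ for all
$g\in W^\kappa$, then averaging over $g$ gives $\Y_{S,a}=\Y_{\Xi,a}$. For
$\kappa\le1$ this hypothesis is invariance under $W$, because
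$\Y_{wS,a}=\Y_{S,w^{-1}a}$.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\begin{lemma}\label{lem:rec}
If $\cP$ satisfies \ref{I2}, then $P_{x,2}=1$ and $DP_{x,n+1}=P_{x,n}$ for all
$x\in W$ and $n\ge0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a star with $n$ leaves around its center and all weights $-m$,
with $m$ large. Obtain $\Gamma_\circ$ by (B$-$) at the center or, for $n=1$, by
(A$-$). Both trees are negative definite. For $\ell\in\delta+2Q^V$ put
\[
d(\ell)=\sum_{\varphi k=\ell}c_\circ(k)\,q^{e(k)}-c(\ell),
\]
where $e(k)=0$ for (B$-$) and $e(k)=|k_{v_0}|^2/8$ for (A$-$). This is a finite
sum of nonnegative powers of $q$, and it does not depend on $m$. By
Lemma~\ref{lem:schur}, condition \ref{I2} says that
$\sum_{\ell\in a}d(\ell)q^{-\langle\ell,\ell\rangle/8}=0$ for every $a$. Fix
$\ell$. For $0\ne h\in Q^V$,
\[
\langle\ell,\ell\rangle-\langle\ell+2Bh,\ell+2Bh\rangle
=-4(h,Bh)-4(\ell,h)\ \ge\ 4(m-n)|h|^2-4|\ell||h|,
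\]
and this tends to $\infty$ with $m$, uniformly in $h$. So for large $m$ no other
member of the class of $\ell$ can cancel a term of $d(\ell)$. Hence $d=0$.

For (B$-$), label the center by $x$. The substitution $z_{v_0}\mapsto z_{v_1}$
turns $d=0$ into $DP_{x,n+1}=P_{x,n}$, once we extract the coefficient of
$z^{2\rho}$ at each of the $n$ old leaves.

For (A$-$), label $v_0$ by $x$. Here
$\varphi k=(k_{v_1}+k_{v_0},\,k_{v_2}+k_{v_0})$. Take
$\ell=(\beta+2\rho,\beta-2\rho)$ with $\beta\in2Q$. The support of $D$ lies on
the sphere of radius $2|\rho|$, so its only two points with difference $4\rho$
are $\pm2\rho$. Thus $d(\ell)=0$ says that $[P_{x,2}]_\beta\,q^{|\beta|^2/8}$
is $1$ for $\beta=0$ and is $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:prod}
Suppose $\cP$ satisfies \ref{I2} and $\Y_{\cP,\xi,a}$ exists for all $a$. If a
forcing bridge has ends $u,v$ and sign $s$, then the product
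$P_{\xi_u,\deg u}(z)\,P_{\xi_v,\deg v}(z^s)$ is defined.
\end{lemma}

\begin{proof}
Fix the entries of $\ell$ off the bridge, set those on its interior to $0$, and
fix $\ell_u+s\ell_v$. By \eqref{eq:slide}, all such $\ell$ contribute to the
same power of $q$ in the same series. So $c(\ell)\neq0$ for only finitely many
of them. It remains to cancel the factor of $c(\ell)$ coming from the vertices
off the bridge. By Lemma~\ref{lem:rec}, $D^{n-2}P_{x,n}=1$ for $n\geq2$, so
finitely many values of this factor generate the unit ideal of $R$. Apply the
argument to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coll}]
If $P_{x,n}=K_{f(x),n}$ with $f(-x)=-f(x)$, then
$\Y_{\cP,\xi,a}=\Y_{f\circ\xi,a}$, and $f$ preserves Weyl assignments and lifts.
So $\cP$ is invariant by Propositions~\ref{prop:move}--\ref{prop:exist}.

Conversely, let $\cP$ be invariant, and fix $x\in W$. For $n\ge3$, take a star
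with $n+1$ leaves and very negative weights. Use (C) to split its center into
nodes of degrees $n$ and $3$. The new tree is reduced and refinable, and the
labels $x$ and $-x$ form a Weyl assignment. By \ref{I1} and
Lemma~\ref{lem:prod}, the product $FP_{x,n}$ is defined, where
\[
F(z):=(-1)^NP_{-x,3}(z^{-1}).
\]
Lemma~\ref{lem:rec} gives $DF=1$, and then \eqref{eq:assoc} gives
$P_{x,n}=FP_{x,n-1}$ for all $n\geq 3$. In particular $P_{x,3}=F$, so $F^2$ is
defined. By Lemma~\ref{lem:inverse}, $F=K_{f(x)}$ for some $f(x)\in W$. Hence
$P_{x,n}=K_{f(x),n}$ for all $n$. Finally, the definition of $F$ and
\eqref{eq:sym} give $f(-x)=-f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $f$ be as in Theorem~\ref{thm:coll}. For $\xi\in S$ put $\zeta=f\circ\xi$,
so that $\Y_{\cP,\xi,a}=\Y_{\zeta,a}$. Consider a forcing bridge with ends
$u,v$ and sign $s$. Multiplying the factors in Lemma~\ref{lem:prod} by powers of
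$D$ shows that $K_{\zeta_u}K_{s\zeta_v}$ is defined. Both factors are inverses
of $D$, so they are equal by \eqref{eq:assoc}. Thus $\zeta_u=s\zeta_v$, and
$\zeta$ restricts to a Weyl assignment. There are finitely many choices of $f$
and $S$.
\end{proof}

\section{Examples}\label{sec:ex}

One tree, taken from \cite[\S6.4]{MT1}, shows that all three corrections are
needed. Let $Q=A_1=\Z$, with $(j,k)=2jk$, $W=\{\pm1\}$ and $D=z-z^{-1}$. Let
$\Gamma$ have adjacent nodes $u,v$ of weight $-2$, each carrying one leaf of
weight $-2$ and one of weight $-3$. This tree is reduced and negative definite,
and $\Xi=W^2$.

For $\ell$ in the support of $c$, let $t_j=\pm1$ be the entry at the leaf of
weight $-j$ next to $u$. Put $X_u=6\ell_u+3t_2+2t_3$, and define $X_v$ in the
same way. Eliminating the leaves by a Schur complement, we find that the total
exponent of $q$ at $\ell$ is
\[
-\frac7{12}+\frac{6(X_u+X_v)^2+X_u^2+X_v^2}{312}.
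\]
The integer $X_u$ is nonzero and has sign $-\xi_u$. It equals $-\xi_u$ for
exactly one triple $(\ell_u,t_2,t_3)$, whose coefficient is $\xi_u$. The same
holds at $v$. Therefore
\begin{equation}\label{eq:lead}
\sum_a\Y_{\xi,a}=
\begin{cases}
q^{-1/2}+\text{higher terms}&\text{if }\xi_u=\xi_v,\\
-q^{-15/26}+\text{higher terms}&\text{if }\xi_u\ne\xi_v,
\end{cases}
\end{equation}
in agreement with the expansions in \cite{MT1}.

\subsection{Weyl invariance does not single out $\Zh$}
The set $S=\{(1,1),(-1,-1)\}$ is stable under $W$, so $\Y_{S,wa}=\Y_{S,a}$ for
all $w$ and $a$. By \eqref{eq:lead}, the coefficient of $q^{-15/26}$ is $0$ in
$\sum_a\Y_{S,a}$ and $-\frac12$ in $\sum_a\Zh_a$. So $\Y_{S,a}\neq\Zh_a$ for
some $a$.

\subsection{Reduced trees alone do not give uniqueness}
Put $P_{x,n}=D^{2-n}$ for $n\le2$ and $P_{x,n}=0$ for $n\ge3$. The resulting
series vanishes on trees with a node, and agrees with $\Y_{\xi,a}$ on the
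others. By Propositions~\ref{prop:move} and~\ref{prop:xi}, it is unchanged by
all moves between reduced trees. It vanishes on $\Gamma$, whereas
\eqref{eq:lead} shows that $\sum_a\Y_{S,a}\ne0$ for every $S\subseteq\Xi$. Our
proof of uniqueness uses just one move involving a non-reduced tree, namely
(B$-$) for $n=2$ in Lemma~\ref{lem:rec}.

\subsection{Repetitions occur}
Take $\cP=\cK$, and let $S$ consist of five labelings: one with values $(1,-1)$
at the nodes, and four with values $(1,1)$ that differ at the leaves. For some
$a$, the coefficient of $q^{-15/26}$ in $\Y_{\cK,S,a}$ is $-\frac15$. No average
over a subset of the four-element set $\Xi$ has this coefficient.

\begin{thebibliography}{GPPV}

\bibitem[AJK]{AJK}
R.~Akhmechet, P.~K. Johnson, and V.~Krushkal.
Lattice cohomology and $q$-series invariants of 3-manifolds.
\emph{J. Reine Angew. Math.} 796 (2023), 269--299.

\bibitem[GM]{GM}
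S.~Gukov and C.~Manolescu.
A two-variable series for knot complements.
\emph{Quantum Topol.} 12 (2021), no.~1.

\bibitem[GPPV]{GPPV}
S.~Gukov, D.~Pei, P.~Putrov, and C.~Vafa.
BPS spectra and 3-manifold invariants.
\emph{J. Knot Theory Ramifications} 29 (2020), 2040003.

\bibitem[Hum]{Hum}
J.~E. Humphreys.
\emph{Introduction to Lie algebras and representation theory}.
Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[MT1]{MT1}
A.~H. Moore and N.~Tarasca.
Root lattices and invariant series for plumbed 3-manifolds.
arXiv:2405.14972.

\bibitem[MT2]{MT2}
A.~H. Moore and N.~Tarasca.
On gluing and splitting series invariants of plumbed 3-manifolds.
arXiv:2506.06515.

\bibitem[Neu]{Neu}
W.~D. Neumann.
A calculus for plumbing applied to the topology of complex surface
singularities and degenerating complex curves.
\emph{Trans. Amer. Math. Soc.} 268 (1981), 299--344.

\bibitem[New]{New}
M.~H.~A. Newman.
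On theories with a combinatorial definition of ``equivalence''.
\emph{Ann. of Math.} 43 (1942), 223--243.

\bibitem[Par]{Park}
S.~Park.
Higher rank $\widehat{Z}$ and $F_K$.
\emph{SIGMA} 16 (2020), 044.

\bibitem[Ri]{Ri}
S.~J. Ri.
Refined and generalized $\widehat{Z}$ invariants for plumbed 3-manifolds.
\emph{SIGMA} 19 (2023), 011.

\end{thebibliography}

\end{document}
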